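\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Menger curves with prescribed quasisymmetry group]{A Menger curve with\\ any countable quasisymmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\QI{\operatorname{QI}}
\newcommand\no{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
We show that every countable group is the quasi-isometry group of a locally finite Gromov hyperbolic graph whose boundary is the Menger curve. The main step is the construction of a slit Menger curve in which no open set can be moved by a quasisymmetric embedding. We also show that local finiteness cannot be improved to bounded degree. The group that we use for this is finitely presented and torsion-free, and it has no non-trivial $C^1$ or bi-Lipschitz action on any compact connected manifold.
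\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\no
The large-scale symmetries of a metric space are recorded by its quasi-isometry group. A map $f\colon X\to X'$ is a $\lambda$-\emph{quasi-isometric embedding}, $\lambda\geq1$, if
$$
\lambda^{-1}d(x,y)-\lambda\leq d(f(x),f(y))\leq\lambda\, d(x,y)+\lambda,\qquad x,y\in X.
$$
It is a \emph{quasi-isometry} if moreover $X'$ lies in a bounded neighborhood of $f(X)$. The quasi-isometries of $X$ to itself, taken up to bounded distance, form the group $\QI(X)$. All graphs considered as metric spaces are connected and have edges of length one. Such a graph is \emph{Gromov hyperbolic} if its geodesic triangles are $\delta$-thin for some $\delta$.

Heim, MacManus, and Mineh~\cite{HMM} proved that every countable group $G$ is the quasi-isometry group of a proper geodesic space. Their space is Gromov hyperbolic when $G$ is a hyperbolic group. This leaves the problem of deciding which countable groups are quasi-isometry groups of hyperbolic spaces. We show that all of them are, even when the topological type of the boundary is fixed in advance.

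\begin{theorem}\label{T:Qi}
For every countable group $G$ there is a locally finite Gromov hyperbolic graph $X$, with boundary homeomorphic to the Menger curve, such that $\QI(X)\cong G$ and every quasi-isometric embedding of $X$ into itself is a quasi-isometry. There are continuum many such graphs, none of which embeds quasi-isometrically into another.
\end{theorem}

The proof takes place on the boundary. An embedding $\phi$ of one metric space into another is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
$$
d(x,y)\leq t\,d(x,z)\quad\text{implies}\quad d(\phi(x),\phi(y))\leq\eta(t)\,d(\phi(x),\phi(z)).
$$
We use the following standard correspondence. To a compact connected metric space $Z$ with more than one point one associates its hyperbolic approximation $X(Z)$. This is a locally finite Gromov hyperbolic graph with boundary $Z$, and it has bounded degree if $Z$ is doubling. Taking boundary values gives a bijection, compatible with composition, from the quasi-isometric embeddings $X(Z)\to X(Z')$ modulo bounded distance to the quasisymmetric embeddings $Z\to Z'$. See \cite[Chapters~5--8]{BuS} and \cite[Theorems~6.5, 7.4, 8.2]{BoS}. Connectedness enters twice here. It makes every quasisymmetric embedding a power quasisymmetry \cite[Chapter~11]{He}. It also places every vertex near the center of an ideal triangle, so that a quasi-isometric embedding is coarsely determined by its boundary values. Theorem~\ref{T:Qi} is thus a consequence of the next statement.

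\begin{theorem}\label{T:Qs}
For every countable group $G$ there is a metric Menger curve $Z$ with a faithful action of $G$ by bi-Lipschitz maps, such that every quasisymmetric embedding of $Z$ into itself is given by an element of $G$. There are continuum many such spaces, none of which embeds quasisymmetrically into another.
\end{theorem}

The space $Z$ is obtained by a covering construction from a Menger curve that is rigid in a strong local sense.

\begin{theorem}\label{T:Local}
There is an Ahlfors regular metric Menger curve $M$ such that the only quasisymmetric embedding of a non-empty open set $U\subseteq M$ into $M$ is the inclusion.
\end{theorem}

The idea behind Theorem~\ref{T:Local} is due to Merenkov~\cite{Me}. In his slit carpet, slits at all scales obstruct the non-vertical curves. A modulus argument then forces quasisymmetric embeddings to preserve the vertical curves, and these are told apart by the slits that they meet. He concluded that every quasisymmetric self-embedding of the double of the carpet is onto. Hakobyan~\cite{Ha} extended the method to obtain Menger curves with the same property. In our construction each slit has three sides, which can be opened independently. This allows us to write a different finite graph into the vertical direction at each of a dense set of places.

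Countable groups were realized as full homeomorphism groups of continua by de~Groot and Wille~\cite{GW}. If one asks for no control of the boundary or of embeddings, their continua, suitably metrized, can be used in place of $Z$. In that case the group is dictated by the topology. The Menger curve is homogeneous, and so the rigidity in the theorems above has to come from the metric.

The graphs in Theorem~\ref{T:Qi} need not have bounded degree. Our last theorem shows that this cannot be avoided.

\begin{theorem}\label{T:Bounded}
There is a non-trivial finitely presented torsion-free group $\Gamma$ such that, for every Gromov hyperbolic graph $X$ of bounded degree, every homomorphism $\Gamma\to\QI(X)$ is trivial.
\end{theorem}

No uniformity of the quasi-isometry constants is assumed. Applying the theorem to $X(Z)$ gives the following.

\begin{corollary}\label{C:Manifolds}
Every action of $\Gamma$ by quasisymmetric homeomorphisms on a compact connected doubling metric space is trivial. In particular, $\Gamma$ has no non-trivial action by $C^1$ diffeomorphisms, or by bi-Lipschitz homeomorphisms, on a compact connected Riemannian manifold of any dimension.
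\end{corollary}

Fisher and Silberman~\cite{FS} found finitely presented torsion-free groups with no smooth \emph{volume preserving} actions on compact manifolds. We know of no earlier torsion-free example without the assumption of an invariant volume. Our argument does not apply to actions by arbitrary homeomorphisms. We also do not determine exactly which countable groups occur as $\QI(X)$ in bounded degree.

\section{Slit Menger curves}\label{S:Slit}

\no
The horizontal direction of our space is the continuum self-similar tree of~\cite{BT}. We recall the little that we need. Let $P$ be the convex quadrilateral in the complex plane with vertices $1,i,-1,(1-i)/2$, and let
$$
\tau_1(z)=\frac{z-1}2,\qquad \tau_2(z)=\frac{\bar z+1}2,\qquad \tau_3(z)=\frac{i(\bar z+1)}2.
$$
The three quadrilaterals $\tau_j(P)$ lie in $P$, and any two of them meet only at $0=\tau_1(1)=\tau_2(-1)=\tau_3(-1)$. The fixed point $-1$ of $\tau_1$ lies only in $\tau_1(P)$, and the fixed point $1$ of $\tau_2$ lies only in $\tau_2(P)$.

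Let $\Sigma=\{1,2,3\}^\N$. Two sequences are at distance $2^{1-n}$ if their longest common prefix has length $n$. For a finite word $w$ of length $|w|$, the \emph{cylinder} $[w]$ is the set of sequences that begin with $w$. Let $\nu$ be the measure with $\nu([w])=3^{-|w|}$. For $c\in\Sigma$ let $\pi(c)$ be the point common to all the sets $\tau_{c_1}\circ\dots\circ\tau_{c_n}(P)$. The map $\pi$ is 1-Lipschitz. By the above, its fibers are single points and the pairwise disjoint \emph{triples}
$$
\alpha_w=w12^\infty,\qquad\beta_w=w21^\infty,\qquad\gamma_w=w31^\infty.
$$
We call $|w|$ the \emph{generation} of the triple. A comparison of areas shows that a disc of radius $2^{-n}$ meets boundedly many of the sets $\pi([w])$ with $|w|=n$.

Identifying each triple at every height in $\Sigma\times[0,1]$ would give the product of the tree and an interval. We make the identifications only at some heights, and the remaining heights form the slits. Quotients of the product of a Cantor set and an interval were used for a different purpose by Laakso~\cite{La}.

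For $m\geq0$ consider the intervals $[j2^{-m-2},(j+1)2^{-m-2}]$ contained in $[0,1]$. Those with $j\equiv0\pmod 4$ are the \emph{windows of generation} $2m$, and those with $j\equiv2\pmod 4$ are the \emph{windows of generation} $2m+1$. Fix an injective function $\kappa$ that assigns a positive integer to each pair $(w,J)$, where $w$ is a word and $J$ is a window of generation $|w|$.

For each word $w$ we define two sets $E_w,E_w'\subset[0,1]$. In every window $J$ of generation $|w|$ choose interior points
$$
s_0<s_1<\dots<s_{k+6},\qquad k=\kappa(w,J).
$$
Put $[s_0,s_1]$ and $[s_{k+5},s_{k+6}]$ into both sets. For $2\leq j\leq k+3$, put $[s_j,s_{j+1}]$ into $E_w$ if $j$ is even and into $E_w'$ if $j$ is odd. The two sets contain nothing else, and so they have no isolated points.

Give $Y=\Sigma\times[0,1]$ the maximum metric. Let $q\colon Y\to M=M_\kappa$ be the quotient by the equivalence relation generated by
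$$
(\alpha_w,t)\sim(\beta_w,t)\ \text{ for }t\in E_w,\qquad
(\gamma_w,t)\sim(\beta_w,t)\ \text{ for }t\in E_w'.
$$
Set
$$
d(q(y),q(y'))=\sup|F(y)-F(y')|,
$$
where $F$ ranges over the 1-Lipschitz real functions on $Y$ that are constant on equivalence classes. Then $q$ is 1-Lipschitz. The maps $(c,t)\mapsto\pi(c)$ and $(c,t)\mapsto t$ descend to 1-Lipschitz maps on $M$, which we denote by $\pi$ and $h$. Let $\mu$ be the image under $q$ of the product of $\nu$ and Lebesgue measure, and let $Q=\log6/\log2$.

\begin{lemma}\label{L:Metric}
The function $d$ is a metric that induces the quotient topology. The measure $\mu$ is Ahlfors $Q$-regular, that is, $\mu(B(z,r))$ is comparable to $r^Q$ for $0<r\leq\diam M$.
\end{lemma}
\no
\emph{Proof.}
Two distinct points with the same values of $\pi$ and $h$ lie over the triple of some word $w$. One of them is then $q(\alpha_w,t)$ with $t\notin E_w$, or $q(\gamma_w,t)$ with $t\notin E_w'$. In the first case let
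$$
F(c,s)=\dist(s,E_w)\,|\pi(c)-\pi(w1^\infty)|\quad\text{for }c\in[w1],
$$
and let $F=0$ elsewhere. This function is Lipschitz. The only elements of $[w1]$ that can share a triple with an element outside $[w1]$ are $\alpha_w$ and $w1^\infty$. Hence $F$ is constant on equivalence classes, and it separates the two points. In the second case use $E_w'$, $[w3]$, and $w32^\infty$ in the same way. Thus $d$ is a metric. Since $Y$ is compact, $q$ is a quotient map onto $(M,d)$.

The set $q^{-1}(B(z,r))$ contains a ball of radius $r$ in $Y$, which gives the lower bound for $\mu$. If $2^{-n}$ is comparable to $r$, this set is covered by boundedly many sets $[w]\times I$ with $|w|=n$ and $I$ an interval of length at most $2r$. This gives the upper bound.
\qed

\smallskip
The next lemma expresses the effect of the slits: a connected set cannot move sideways without moving much more in height.

\begin{lemma}\label{L:Osc}
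Every connected set $A\subseteq M$ satisfies
$$
\diam\pi(A)\leq128\,(\diam h(A))^2.
$$
\end{lemma}
\no
\emph{Proof.}
Suppose that $\diam h(A)<2^{-m-2}$ with $m\geq0$. Then $h(A)$ misses all windows of generation $n$, for $n=2m$ or for $n=2m+1$. Hence no triple of generation $n$ is glued at a height in $h(A)$.

Consider the cylinders of length $n+1$. A triple of generation greater than $n$ lies in one of them. A member of a triple of generation less than $n$ is constant from position $n+1$ on, so each cylinder contains at most one such sequence. Group the cylinders in threes according to the triples of generation less than $n$, and let every other cylinder form a group by itself. The groups give a partition of $h^{-1}(h(A))$ into finitely many relatively closed sets, and $A$ lies in one of them. The images under $\pi$ of the cylinders in a group have a common point and have diameter at most $2^{-n}$. Therefore $\diam\pi(A)\leq2\cdot4^{-m}$.

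If $0<\diam h(A)<1/4$, take the largest possible $m$. If $\diam h(A)=0$, let $m\to\infty$. If $\diam h(A)\geq1/4$, use $\diam P=2$.
\qed

\smallskip
By Anderson's theorem~\cite{An}, a compact, connected, locally connected metric space is a Menger curve if it has dimension one, has no local cut points, and has no non-empty open subset that embeds in the plane. Having no local cut points means that connected open sets remain connected when a point is removed. This holds if every point $z$ has arbitrarily small neighborhoods $N$ with $N\setminus\{z\}$ connected.

\begin{proposition}\label{P:Menger}
The space $M$ is a Menger curve.
\end{proposition}
\no
\emph{Proof.}
A \emph{box} is a set $q([w]\times I)$, where $I$ is a non-degenerate closed interval. It is \emph{good} if $I$ contains a window of each generation $n\geq|w|$. The whole space is a good box. For a given $I$, all boxes with $|w|$ large are good.

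Good boxes are connected. Indeed, an open and closed subset of a good box pulls back to $O\times I$, where $O$ is a finite union of cylinders in $[w]$. If $v$ extends $w$, the whole triple of $v$ is glued at some height in $I$, so $O$ contains all of this triple or none of it. Downward induction on the length of the cylinders gives $O=\emptyset$ or $O=[w]$. Every box is a finite union of arbitrarily small good boxes. Hence good boxes are locally connected continua, and in particular they are arcwise connected.

By Lemma~\ref{L:Osc}, a connected subset of a fiber of $h$ lies in a fiber of $(\pi,h)$, which is finite. So the fibers of $h$ are totally disconnected, and Hurewicz's theorem on maps that lower dimension~\cite{HW} gives $\dim M=1$.

Next let $z\in M$ have preimages $(c_j,t)$; there are at most three. Let $I$ be a short closed interval that is a neighborhood of $t$ in $[0,1]$, and let $I'\subset I\setminus\{t\}$ be a non-degenerate closed interval. Take prefixes $u_j$ of $c_j$ so long that the boxes $q([u_j]\times I')$ are good. The set $N_j=q([u_j]\times I)\setminus\{z\}$ contains this good box and all but finitely many of the arcs $q(\{c\}\times I)$, $c\in[u_j]$. These arcs meet the good box and their union is dense in $N_j$. Thus $N_j$ is connected. Since the sets $E_w,E_w'$ have no isolated points, every gluing that occurs at $z$ also occurs at another height in $I$. Hence $\bigcup N_j$ is connected. Together with $z$ it forms a neighborhood of $z$, which can be made arbitrarily small.

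Finally, every non-empty open set contains a box $q([w]\times I)$ with $I\subseteq E_w\cap E_w'$. Choose disjoint non-degenerate closed intervals $I_1,I_2,I_3\subset I$. Choose prefixes $u_1,u_2,u_3$ of $\alpha_w,\beta_w,\gamma_w$, longer than $w$, such that the nine boxes $R_{ij}=q([u_i]\times I_j)$ are good. Pick $c_i\in[u_i]$ that is not eventually constant. The six arcs
$$
A_j=q(\{\beta_w\}\times I_j),\qquad B_i=q(\{c_i\}\times I)
$$
are pairwise disjoint, and $R_{ij}$ meets exactly two of them, namely $A_j$ and $B_i$. Two of the nine boxes can meet only inside some $A_j$. Join $A_j$ to $B_i$ by an arc in $R_{ij}$ that meets them only at its endpoints. The resulting finite graph contracts onto $K_{3,3}$, so it is not planar.
\qed

\section{Vertical curves}\label{S:Vert}

\no
A \emph{vertical segment} in $M$ is an arc $q(\{c\}\times I)$, and a \emph{leaf} is a fiber of the map $\pi$ on $M$. The following lemma is the counterpart of the preservation of vertical curves in~\cite{Me}. Its proof is a discrete form of the usual modulus estimate; compare \cite[Chapter~15]{He}.

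\begin{lemma}\label{L:Vert}
Let $U\subseteq M_\kappa$ be open and let $\phi\colon U\to M_{\kappa'}$ be a quasisymmetric embedding. Then $\phi$ maps every vertical segment contained in $U$ into a leaf.
\end{lemma}
\no
\emph{Proof.}
Write $\Phi=\pi\circ\phi\circ q$. It is enough to show that $\Phi(c,s)=\Phi(c,t)$ whenever $c\in[w]$ and $[w]\times[s,t]\subseteq q^{-1}(U)$.

For large $n$, divide $[s,t]$ into equal intervals of length between $2^{-n}$ and $2^{1-n}$. A \emph{cell} is the product $\sigma$ of one of these intervals with a cylinder of length $n$ in $[w]$. There are at most $6^n$ cells. Each has diameter at most $2^{1-n}$ and measure at least $2^{-nQ}$. Choose $z_\sigma\in q(\sigma)$ and set $D_\sigma=\diam\phi(q(\sigma))$. Below, $C$ denotes constants independent of $n$.

By the upper bound in Lemma~\ref{L:Metric}, for each $\sigma$ there are boundedly many $\sigma'$ with $d(z_\sigma,z_{\sigma'})\leq2^{1-n}$. So the cells can be divided into boundedly many classes, within each of which the points $z_\sigma$ are more than $2^{1-n}$ apart. For distinct cells of one class, quasisymmetry gives
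$$
D_\sigma\leq2\eta(1)\,d(\phi(z_\sigma),\phi(z_{\sigma'})).
$$
The balls $B(\phi(z_\sigma),D_\sigma/(4\eta(1)))$ in $M_{\kappa'}$ that belong to one class are therefore disjoint. The lower bound in Lemma~\ref{L:Metric} yields $\sum_\sigma D_\sigma^Q\leq C$. Since $6^{1-1/Q}=3$, H\"older's inequality gives
$$
\sum_\sigma D_\sigma\leq C\,3^n.
$$
Apply Lemma~\ref{L:Osc} in $M_{\kappa'}$ to the image of the part of $\{c\}\times[s,t]$ that lies in each cell, and integrate in $c$. We obtain
$$
\int_{[w]}|\Phi(c,s)-\Phi(c,t)|\,d\nu(c)\leq128\cdot3^{-n}\sum_\sigma D_\sigma^2\leq C\max_\sigma D_\sigma.
$$
The right side tends to zero as $n\to\infty$. The integrand is continuous and $\nu$ has full support, so the integrand vanishes on $[w]$.
\qed

\section{Local rigidity}\label{S:Rigid}

\no
A leaf that does not come from a triple is an arc. The leaf of the triple of $w$ is a finite graph, which we now describe. Let $J$ be a window of generation $|w|$, with points $s_0,\dots,s_{k+6}$. Over each of $[s_1,s_3]$ and $[s_{k+3},s_{k+5}]$ the leaf is a \emph{theta graph}, that is, a union of three arcs with common endpoints and disjoint interiors. Over each of the $k$ intervals $[s_j,s_{j+1}]$, $3\leq j\leq k+2$, it is a circle. These $k+2$ pieces form a chain in which consecutive pieces share one point. We call this chain the \emph{marker of length} $k$. Such chains are a version of Robertson's example of infinitely many graphs none of which embeds topologically into another.

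Over $[s_0,s_1]$ and $[s_{k+5},s_{k+6}]$ the leaf is an arc. Between the arcs that belong to consecutive windows there is one more theta graph, and at each end of the leaf there is a tripod. We refer to all the circles and theta graphs just listed as \emph{beads}. Every simple closed curve in a leaf lies in a single bead. Since $\kappa$ is injective, $M_\kappa$ has at most one marker of each length.

\begin{lemma}\label{L:Marker}
A topological embedding of a marker of length $k$ into a leaf of $M_{\kappa'}$ has its image in a marker of length $k$.
\end{lemma}
\no
\emph{Proof.}
Any two simple closed curves in one bead share an arc, while distinct beads share at most one point. It follows that each bead is mapped into a bead, and that distinct beads are mapped into distinct beads. Beads that touch are mapped into beads that touch. A theta graph is mapped into a theta graph, because it does not embed in a circle. We thus obtain a chain of $k+2$ distinct beads, each touching the next, with a theta graph at both ends. By the description above, the only such chains are the markers of length $k$.
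\qed

\medskip\no
\emph{Proof of Theorem~\ref{T:Local}.}
Let $\phi\colon U\to M_{\kappa'}$ be a quasisymmetric embedding of a non-empty open set $U\subseteq M_\kappa$. A marker is the union of three vertical segments with a common point. By Lemmas~\ref{L:Vert} and~\ref{L:Marker}, $\phi$ maps every marker contained in $U$ into a marker of the same length.

Every non-empty open set contains a box $q([w]\times I)$, and hence it contains a marker over the triple of each sufficiently long word that extends $w$. So every $z\in U$ is the limit of a sequence of markers whose diameters tend to zero. If $\kappa'=\kappa$, each of these markers is mapped into itself, and $\phi(z)=z$ by continuity. The remaining assertions are Lemma~\ref{L:Metric} and Proposition~\ref{P:Menger}.
\qed

\smallskip
Since $U$ contains infinitely many markers, the proof also gives the following.

\begin{corollary}\label{C:Distinct}
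If the ranges of $\kappa$ and $\kappa'$ have finite intersection, then no non-empty open subset of $M_\kappa$ embeds quasisymmetrically into $M_{\kappa'}$.
\end{corollary}

\section{Quasisymmetry groups}\label{S:Groups}

\no
In this section we prove Theorem~\ref{T:Qs}. Fix a countable group $G$ and let $M=M_\kappa$.

\begin{lemma}\label{L:Cover}
There are a point $z_0\in M$ and a regular covering $p\colon W\to M\setminus\{z_0\}$ with deck group $G$, such that $p^{-1}(N\setminus\{z_0\})$ is connected for every connected open neighborhood $N$ of $z_0$.
\end{lemma}
\no
\emph{Proof.}
Let $A$ consist of an arc and of disjoint circles $S_1,S_2,\dots$, each attached to the arc at one point, that converge to an endpoint $z_0$ of the arc and do not contain it. The Menger curve contains a copy of every one-dimensional compact metric space, so we may assume that $A\subset M$.

Let $R$ be a wedge of circles of length one indexed by $G$, with its path metric. Let $\tilde R\to R$ be the covering given by the natural homomorphism $\pi_1(R)\to G$. Choose a sequence $(g_i)$ in which every element of $G$ occurs infinitely often. Map $A\setminus\{z_0\}$ to $R$ by sending the arc to the vertex and $S_i$ once around the circle indexed by $g_i$. A continuous map from a closed subset of a one-dimensional separable metric space to a path-connected, locally path-connected metric space extends to the whole space; this is the Kuratowski--Dugundji theorem~\cite{Du}. Extend our map to $M\setminus\{z_0\}$, and let $W$ be the pull-back of $\tilde R$.

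If $N$ is as in the statement, then $N\setminus\{z_0\}$ is connected and locally path-connected. It contains a connected tail of $A\setminus\{z_0\}$, whose fundamental group maps onto $G$. Hence its preimage is connected. The case $N=M$ shows that $W$ is connected.
\qed

\smallskip
The space $W$ is locally compact, second countable, and not compact, and $G$ acts on it freely and properly. Let $Z=W\cup\{\infty\}$ be its one-point compactification. The action extends to $Z$.

\begin{lemma}\label{L:ZMenger}
The space $Z$ is a Menger curve.
\end{lemma}
\no
\emph{Proof.}
The space $Z$ is compact, connected, and metrizable. It is locally homeomorphic to $M$ away from $\infty$, and adding a point does not raise the dimension. It remains to find arbitrarily small neighborhoods of $\infty$ whose intersection with $W$ is connected.

Let $K\subset W$ be compact. Choose a connected open neighborhood $N$ of $z_0$ that misses $p(K)$. The set $O=p^{-1}(N\setminus\{z_0\})$ is connected and $G$-invariant. Since $W$ is connected, locally connected, and locally compact, there is a continuum $D\subset W$ that meets $O$ and satisfies $p(D)\supseteq M\setminus N$. The union of $O$ and of all translates $gD$ that miss $K$ is connected and misses $K$. Its complement in $W$ is covered by the finitely many translates that meet $K$, and so it is relatively compact.
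\qed

\begin{lemma}\label{L:ZMetric}
There is a metric $d_Z$ that induces the topology of $Z$, for which every element of $G$ is bi-Lipschitz and $p$ is locally bi-Lipschitz.
\end{lemma}
\no
\emph{Proof.}
Regard $M$ as a subset of a Banach space $\mathcal B$. Choose a locally finite cover of $M\setminus\{z_0\}$ by evenly covered open sets $U_1,U_2,\dots$, and a sheet $V_i\subset W$ over each $U_i$. Choose Lipschitz functions $\psi_i\colon M\to[0,1]$, with compact support in $U_i$, such that the interiors of the sets $\{\psi_i=1\}$ cover $M\setminus\{z_0\}$. Define continuous maps $F_i\colon Z\to\R\oplus\mathcal B$ by
$$
F_i(x)=\epsilon_i\,\psi_i(p(x))\cdot(1,p(x))\quad\text{for }x\in V_i,
$$
and by $F_i=0$ elsewhere. Here $\epsilon_i>0$ is so small that $\|F_i\|\leq1/i$.

Enumerate $G$, give weight $j$ to the $j$th element and to its inverse, and let $|g|$ be the resulting weighted word length. It is subadditive and its sublevel sets are finite. Set
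$$
d_Z(x,y)=\sup_{i,g}\,2^{-|g|}\,\|F_i(gx)-F_i(gy)\|.
$$
For each $\epsilon>0$ only finitely many terms ever exceed $\epsilon$, so $d_Z$ is continuous. Given $x\in W$, choose $i$ and $g$ such that $gx\in V_i$ and $\psi_i=1$ near $p(x)$. The corresponding term separates $x$ from every other point of $Z$. Thus $d_Z$ is a metric, and by compactness it induces the topology.

The same term bounds $d_Z(y,y')$ from below by a multiple of $d(p(y),p(y'))$ for $y,y'$ near $x$. The supports of the maps $F_i\circ g$ form a locally finite family in $W$. So near $x$ only the finitely many maps whose support contains $x$ contribute, and each is a Lipschitz function of $p$ there. This gives the reverse bound. Finally, subadditivity gives $d_Z(gx,gy)\leq2^{|g|}d_Z(x,y)$ for all $g\in G$.
\qed

\medskip\no
\emph{Proof of Theorem~\ref{T:Qs}.}
Let $\phi\colon Z\to Z$ be a quasisymmetric embedding. The set $W'=W\setminus\phi^{-1}(\infty)$ is the complement of at most two points of $Z$, so it is open, dense, and connected. Each $x\in W'$ has an open neighborhood $V\subseteq W'$ such that $p$ is bi-Lipschitz on $V$ and on $\phi(V)$. Then $p\circ\phi\circ(p|_V)^{-1}$ is a quasisymmetric embedding of the open set $p(V)$ into $M$. By Theorem~\ref{T:Local} it is the inclusion.

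Hence $p\circ\phi=p$ on $W'$, that is, $\phi(x)=g(x)x$ with $g(x)\in G$. The function $g$ is locally constant, and therefore constant. By density, $\phi$ agrees with this element of $G$ on all of $Z$.

There are continuum many infinite subsets of $\N$ with pairwise finite intersections. Take a function $\kappa$ with values in each of them. A quasisymmetric embedding between two of the resulting spaces would, by the same localization, contradict Corollary~\ref{C:Distinct}.
\qed

\section{Graphs of bounded degree}\label{S:Thin}

\no
We turn to Theorem~\ref{T:Bounded}. In this section we find a combinatorial restriction on the quasi-isometries of a hyperbolic graph of bounded degree.

Let $H$ be a group with a finite generating set $S$. We call an action of $H$ on a set $\Omega$ \emph{thin} if there is a constant $c$ such that every finite set $F\subseteq\Omega$ has a linear order with the following property. For every $s\in S$ and every partition of $F$ into $K$ intervals, at most $cK$ ordered pairs $(I,J)$ of these intervals satisfy $sI\cap J\neq\emptyset$. We say that such pairs are \emph{joined} by $s$. The property passes from $F$ to its subsets, with the induced order. Thinness is a variant of bounded twin-width, a notion introduced in~\cite{BKTW} and studied for groups in~\cite{BGTT}.

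\begin{lemma}\label{L:Product}
If the actions of $H$ on $\Omega_1$ and $\Omega_2$ are thin, then so is the diagonal action on $\Omega_1\times\Omega_2$.
\end{lemma}
\no
\emph{Proof.}
Let $c$ serve for both actions. It suffices to consider a finite product $F_1\times F_2$, which we order lexicographically. Fix $s\in S$ and a partition into $K$ intervals. Call $x\in F_1$ \emph{split} if the fiber $\{x\}\times F_2$ is not contained in one interval. There are fewer than $K$ split points. Refine the partition by cutting before and after each split fiber. This does not decrease the number of joined pairs, and it leaves at most $3K$ intervals. Each of them is either \emph{long}, that is, a union of fibers that are not split, or \emph{short}, that is, a part of a split fiber.

The long intervals and the split points give a partition of $F_1$ into at most $3K$ intervals. So at most $3cK$ pairs of long intervals are joined. The image of a short interval under $s$ or $s^{-1}$ meets at most one fiber, so at most $6K$ joined pairs consist of a long and a short interval. Finally, let $K_x$ be the number of intervals in the fiber of a split point $x$. If $x$ and $sx$ are both split, the two corresponding partitions of $F_2$ have a common refinement into at most $K_x+K_{sx}$ intervals. Hence at most $c(K_x+K_{sx})$ pairs from these two fibers are joined. The sum over $x$ is at most $6cK$. In total at most $(9c+6)K$ pairs are joined.
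\qed

\smallskip
Let $X$ be a graph and fix a non-principal ultrafilter $\omega$ on $\N$. Two sequences of vertices $(x_n)$ and $(y_n)$ are \emph{equivalent} if $d(x_n,y_n)$ is bounded on some set in $\omega$. The group $\QI(X)$ acts on the set $\Omega(X)$ of equivalence classes. The action is faithful, because a non-trivial element $f$ admits a sequence with $d(f(x_n),x_n)\to\infty$.

\begin{proposition}\label{P:Thin}
Let $X$ be a Gromov hyperbolic graph of bounded degree. For every homomorphism $H\to\QI(X)$, the action of $H$ on $\Omega(X)$ is thin.
\end{proposition}
\no
\emph{Proof.}
Fix a vertex $o$ and a spanning tree in which the path $[o,x]$ from $o$ to each vertex $x$ is a geodesic of $X$. Represent the elements $s\in S$ by $\lambda$-quasi-isometries $f_s$ of the vertex set that fix $o$. By the stability of quasi-geodesics, there is $D_0$ such that $f_s([o,x])$ and $[o,f_s(x)]$ are always within Hausdorff distance $D_0$. Let geodesic triangles be $\delta$-thin, put $D=D_0+\delta$, and fix an integer
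$$
L\geq\lambda(2D+\lambda)+\delta.
$$
These constants do not depend on the finite set $F\subseteq\Omega(X)$, which we now fix.

Choose a sequence $(x_n)$ representing each $x\in F$. There is $R$ such that, for all $n$ in a set of $\omega$, we have $d(f_s(x_n),y_n)\leq R$ whenever $x,y\in F$, $s\in S$, and $y=sx$. Choose $R'\geq2L+1$ with
\begin{equation}\label{E:Rprime}
R'/\lambda-\lambda>2R+\delta+D.
\end{equation}
For some such $n$ the vertices $x_n$, $x\in F$, are pairwise more than $2R'$ apart. We identify $F$ with this set of vertices. Thus $d(f_s(x),sx)\leq R$ whenever $x$ and $sx$ are in $F$. Order $F$ by a depth-first search of the finite subtree spanned by $F$ and $o$. Then the descendants in $F$ of any vertex form an interval.

Consider a partition of $F$ into $K$ intervals. For each interval $I$ let $a(I)$ be the last vertex common to all the paths $[o,x]$, $x\in I$. Call a point of $F$ \emph{exceptional} if it is within distance $R'$ of some $a(I)$. There are at most $K$ exceptional points. Choose a linear order $\prec$ on the intervals such that $I\prec I'$ implies $d(o,a(I))\geq d(o,a(I'))$.

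For $I\prec I'$, say that $I'$ \emph{conflicts} with $I$ if $\dist(a(I),[o,z])\leq L$ for some non-exceptional $z\in I'$. In this case take a vertex of $[o,z]$ within distance $L$ of $a(I)$, and move $L+1$ steps towards $z$. This is possible because $d(z,a(I))>2L+1$. We reach a vertex $v$ with
$$
d(v,a(I))\leq2L+1,\qquad d(o,v)>d(o,a(I))\geq d(o,a(I')).
$$
So $I'$ meets the set of descendants of $v$ without being contained in it. For a given $v$, at most two intervals of the partition do this. Since the degree is bounded, fewer than $N$ intervals conflict with $I$, where $N$ depends only on $X$ and $L$. Coloring greedily, from the last interval to the first, we obtain a coloring with $N$ colors in which conflicting intervals have different colors.

Fix $s\in S$ and write $f=f_s$. Call a pair $(I,J)$ \emph{regular} if there is $x\in I$ with $sx\in J$ such that neither $x$ nor $sx$ is exceptional. All but at most $2K$ joined pairs are regular. We claim that there are no three regular pairs
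\begin{equation}\label{E:Corner}
(I,J),\quad(I,J'),\quad(I',J)
\end{equation}
in which $I\prec I'$ have the same color and $J\prec J'$ have the same color.

Suppose that there are, and let $x,y,z$ be the corresponding points, in this order. Put $a=a(I)$ and $b=a(J)$. Then $a$ lies on $[o,x]$ and $[o,y]$, and $b$ lies on $[o,sx]$ and $[o,sz]$. The absence of conflicts gives
\begin{equation}\label{E:Far}
\dist(a,[o,z])>L,\qquad\dist(b,[o,sy])>L.
\end{equation}
Let $u\in\{x,y,z\}$. Since $d(u,a)>R'$, inequality~\eqref{E:Rprime} shows that a geodesic from $f(u)$ to $su$ stays farther than $D+\delta$ from $f(a)$. By thinness of the triangle with vertices $o,f(u),su$, if $f(a)$ is within distance $t\leq D$ of one of the paths $[o,f(u)]$ and $[o,su]$, then it is within distance $t+\delta$ of the other.

Taking $u=x$ and $u=y$, we find points $w\in[o,sx]$ and $w'\in[o,sy]$ within distance $D$ of $f(a)$. Both $w$ and $b$ lie on $[o,sx]$. If $w\in[o,b]$, then $w\in[o,sz]$. Hence $f(a)$ is within $D+\delta$ of $[o,f(z)]$, and so within $2D$ of $f([o,z])$. This gives $\dist(a,[o,z])\leq\lambda(2D+\lambda)$. If instead $b\in[o,w]$, the triangle with vertices $o,w,w'$ gives $\dist(b,[o,sy])\leq2D+\delta$. Both conclusions contradict~\eqref{E:Far}, and the claim follows.

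Now fix one color for $I$ and one for $J$, and arrange the regular pairs with these colors in a matrix whose rows and columns are ordered by $\prec$. Since~\eqref{E:Corner} does not occur, each pair is the last one in its row or the last one in its column. Summing over the colors, we find at most $2NK$ regular pairs. The action is therefore thin with $c=2N+2$.
\qed

\section{A group without actions}\label{S:NoAction}

\no
We first construct a group that has no free thin action. The idea of using random graphs, embedded in a group by small cancellation, to defeat a condition of this kind is due to Bonnet, Geniet, Tessera, and Thomass\'e~\cite{BGTT}, who build on \cite{Gr} and \cite{Os}. We give a direct construction in the form that we need.

Let $S$ be a set of $k=8^{42}$ letters. A \emph{labelled graph} is a directed graph, not necessarily connected, whose edges carry letters of $S$. A path may cross edges in either direction, and it reads a word in $S\cup S^{-1}$. A \emph{trail} is a path that uses no edge twice. The labelling is \emph{reduced} if distinct edges with the same letter have distinct initial vertices and distinct terminal vertices.

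\begin{lemma}\label{L:Graphs}
Let $K_i=2^{10}i$. There are computable sequences of integers $0<\ell_1<\ell_2<\dots$ and of finite graphs $\Theta_1,\Theta_2,\dots$ with reduced labellings, such that the following hold.
\begin{enumerate}
\item[(i)] The graph $\Theta_i$ has no cycle of length at most $6\ell_i$, and it has at most $8^{10\ell_i}$ trails of length $\ell_i$.
\item[(ii)] For $j\leq i$, the word read by a trail of length $\ell_j$ in $\Theta_j$ is not read by any other trail in $\Theta_i$.
\item[(iii)] The number of vertices of $\Theta_i$ is a multiple of $K_i$. For every partition of the vertices into $K_i$ sets of equal size, there are more than $K_i^{3/2}$ ordered pairs $(I,J)$ of these sets with an edge from $I$ to $J$.
\end{enumerate}
\end{lemma}
\no
\emph{Proof.}
Suppose that the graphs with $j<i$ are given. It suffices to show that $\Theta_i$ exists, since it can then be found by exhaustive search. Let $K=K_i$, let $\ell$ be large, and put $n=K8^{7\ell}\leq8^{8\ell}$. On $n$ vertices take $4n$ edges whose initial vertices, terminal vertices, and letters are all independent and uniform. The expected number of trails of length $r$ is at most $(8n)^rn^{1-r}=n8^r$. The expected number of closed trails of length $r$ is at most $8^r$. We show that three events have probability tending to one as $\ell\to\infty$.

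First, there are at most $8^{10\ell}$ trails of length $\ell$. This follows from Markov's inequality.

Second, no two trails of length $\ell$ that use different edges at every step read the same word. For a given pair, reading the same word imposes $\ell$ equalities between letters of distinct edges, and each edge occurs in at most two of them. At least $\ell/2$ of these equalities form a forest, so they all hold with probability at most $k^{-\ell/2}$. Given the first event, which does not depend on the letters, the probability of failure is at most $8^{20\ell}k^{-\ell/2}=8^{-\ell}$.

Third, every subgraph with all $n$ vertices and at least $3n$ edges satisfies (iii). A union bound over the partition, the set of pairs, and a set of $3n$ edges bounds the probability of failure by
$$
K^n\,2^{K^2}\,2^{4n}\,(K^{-1/2})^{3n}\leq2^{K^2-n}.
$$

Now delete one edge from each pair of edges that violates reducedness, from each closed trail of length at most $6\ell$, and from each trail that reads the word of a trail of length $\ell_j$ in some $\Theta_j$, $j<i$. The expected number of deletions is at most
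$$
\frac{16n}{k}+2\cdot8^{6\ell}+n\sum_{j<i}\bigg(\frac{8^{11}}{k}\bigg)^{\ell_j}<\frac n2.
$$
So with positive probability the three events hold and at most $n$ edges are deleted. Let $\Theta_i$ be the remaining graph and let $\ell_i=\ell$. Only (ii) for $j=i$ needs a comment. If two trails read the same word and use the same edge at some step, they coincide, because the labelling is reduced. All other pairs are excluded by the second event.
\qed

\smallskip
Let $\Theta$ be the disjoint union of the graphs $\Theta_i$. Let $H$ be the group generated by $S$ whose relators are the words read by the simple cycles of $\Theta$. A \emph{piece} is a path without backtracking whose word is also read by another path in $\Theta$. By (i) and (ii), every piece in $\Theta_i$ is shorter than $\ell_i$. Hence a piece contained in a simple cycle is shorter than one sixth of that cycle. This is the graphical $C'(1/6)$ condition.

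We use the following conclusions of graphical small cancellation theory, see \cite{Gr}, \cite{Ol}, \cite{Gru}. Under this condition the group $H$ is torsion-free, and each component of $\Theta$ embeds, with its labels, into the Cayley graph of $H$. Moreover, every non-empty cyclically reduced word that is trivial in $H$ contains, cyclically, more than half of a relator. In particular, our group $H$ is infinite. Its word problem is solvable by Dehn's algorithm, since only the graphs $\Theta_i$ with $i\leq r$ are relevant to a word of length $r$.

\begin{lemma}\label{L:Stab}
In a thin action of $H$, every finite set of points is fixed pointwise by some non-trivial element.
\end{lemma}
\no
\emph{Proof.}
By Lemma~\ref{L:Product} it is enough to consider a single point $x$. Suppose that its stabilizer is trivial. Since $H$ is infinite, the embedded components of $\Theta_i$ can be translated so that they are disjoint. This gives an injective map $\theta$ from the vertices of $\Theta_i$ to $H$ with $\theta(v')=\theta(v)s$ for every edge from $v$ to $v'$ with letter $s$. The map $\Phi(v)=\theta(v)^{-1}x$ is injective, and $s\Phi(v')=\Phi(v)$ for such an edge.

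Order the image of $\Phi$ as in the definition of thinness, and cut it into $K_i$ intervals of equal size. At most $ckK_i$ ordered pairs of the corresponding sets of vertices are connected by an edge. For large $i$ this contradicts (iii).
\qed

\smallskip
The element given by Lemma~\ref{L:Stab} depends on the points. A wreath product converts it into a single element that fixes all points.

\medskip\no
\emph{Proof of Theorem~\ref{T:Bounded}.}
Let $A$ be the free group on $a$ and $b$, and let
$$
\Gamma_0=\Big(\bigoplus_{H}A\Big)\rtimes H.
$$
Identify $A$ with the summand at the identity, and put $\zeta=aba^{-1}b^{-1}\neq1$. Let $X$ be a Gromov hyperbolic graph of bounded degree. We show that every homomorphism $\Gamma_0\to\QI(X)$ sends $\zeta$ to the identity.

Let $x\in\Omega(X)$. By Proposition~\ref{P:Thin} and Lemma~\ref{L:Stab}, some $g\in H\setminus\{1\}$ fixes the points $x$, $a^{-1}x$, $b^{-1}x$, and $(ab)^{-1}x$. For $e\in A$ write $\bar e=geg^{-1}$. These elements lie in another summand, so they commute with $A$. For $e=a,b,ab$ the stabilizer of $x$ contains $g$ and $ege^{-1}$, and hence it contains $u_e=ege^{-1}g^{-1}=e\,\bar e^{\,-1}$. Now
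$$
u_{ab}=ab\,(\bar a\bar b)^{-1},\qquad u_bu_a=ba\,(\bar a\bar b)^{-1},
$$
so that $\zeta=u_{ab}(u_bu_a)^{-1}$ fixes $x$. Since $x$ is arbitrary and $\QI(X)$ acts faithfully on $\Omega(X)$, the image of $\zeta$ is trivial.

The group $\Gamma_0$ is finitely generated and torsion-free. It is recursively presented because $H$ has solvable word problem. Every such group embeds in a finitely presented torsion-free group $\Gamma_1$, by the form of Higman's theorem given in~\cite{Ch}. By \cite[Lemma~3.6]{Mi}, applied to the non-trivial element $\zeta$, the group $\Gamma_1$ embeds in a finitely presented group $\Gamma$ that is the normal closure of $\zeta$. The group constructed there is an amalgamated product of $\Gamma_1*F_2$ and $F_2$, where $F_2$ is free of rank two, and so it is torsion-free. Every homomorphism $\Gamma\to\QI(X)$ sends $\zeta$ to the identity, and is therefore trivial.
\qed

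\end{document}
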